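# Low- and high-dimensional collective dynamics in populations of strongly coupled noisy maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the macroscopic Lyapunov spectrum of an infinite population of globally coupled logistic maps with bounded noise of amplitude $\sigma$. We prove that the Lyapunov dimension is finite at every coupling, and that its weak-noise behavior changes at the riddling threshold. Above the threshold, the maximal dimension of the nearly synchronous dynamics has an explicit limit as $\sigma\to0$. Below it, for almost every one-band chaotic map and every coupling at which some synchronous cycle is transversally stable, there are nearly synchronous states with of order $\log(1/\sigma)$ exponents above a fixed positive number. This order cannot be exceeded.

## 1. Introduction

Globally coupled chaotic maps show collective behavior ranging from synchronization and clustering to high-dimensional motion [1]. Microscopic noise lowers the dimension of this motion. At weak coupling, Shibata, Chawanya and Kaneko found numerically that it grows like $\log(1/\sigma)$ as the noise vanishes, and gave a heuristic explanation [2]. Takeuchi and Chaté revisited this law with bounded noise. They also observed that at strong coupling the $q$-th Lyapunov vector resembles the $q$-th derivative of the population density [3].

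De Monte, d'Ovidio, Mosekilde and Chaté studied strong coupling through simulations and a formal expansion in order parameters [4]. They found a single positive exponent, followed by a hierarchy of negative ones, one for each further order parameter. They asked how the maximal dimension depends on the noise, and whether it has a finite weak-noise limit for any coupling.

Rigorous work has mostly concerned stationary or fully synchronized states (see the review [5]). It includes stability criteria for Dirac states [6] and for fixed points [7], and uniqueness of the stationary state under a condition on the noise strength [8]. Ahmad and Tanzi relate macroscopic exponents to the linearized evolution of the density, and prove them negative for weakly coupled expanding maps [9]. We know of no theorem on how the spectrum of coupled logistic maps depends on the noise.

Here we prove the low dimensionality reported in [4] and determine where it fails. We answer the question of [4] for the dimension of the attractor, understood as the supremum over its invariant measures.

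In Section 2, we bound the spectrum for all couplings and noise amplitudes.

In Section 3, we obtain the weak-noise limit above the riddling threshold. It follows that the dimension, maximized over the coupling, diverges as $\sigma\to0$.

In Section 4, we prove a two-sided logarithmic law for the number of unstable modes below the threshold.

The last section discusses the scope of these results. The Appendix contains the proofs that involve only the individual map.

## 2. Macroscopic dynamics

### 2.1 The Perron–Frobenius operator

We consider the population

$$x_j\mapsto \varepsilon f(x_j)+K\langle f(x)\rangle+\sigma\xi_j,\qquad f(x)=1-ax^2,\qquad \varepsilon=1-K,$$

with $1<a<2$ and $0\le K<1$. The $\xi_j$ are independent, with a density $g$ supported in $[-1,1]$, of zero mean and finite total variation $V$. Uniform noise is included. For an infinite population, the density evolves by $\rho_{t+1}=\mathcal P\rho_t$, where

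$$\mathcal P\rho(x)=\int g_\sigma\big(x-\varepsilon f(y)-Kh\big)\rho(y)\,dy,\qquad h=\langle f,\rho\rangle=\int f\rho ,$$

and $g_\sigma=\sigma^{-1}g(\cdot/\sigma)$. We call $h_t$ the *drive*. Given the drive, one element follows the Markov chain

$$x_{t+1}=\varepsilon f(x_t)+Kh_t+\sigma\xi_t. \tag{2.1}$$

Fix $b>1$ with $ab^2-1<b$. On $I=[-b,b]$ we have $|f'|<4$, and for small $\sigma$ the operator $\mathcal P$ preserves the densities supported in $I$. The *macroscopic attractor* $\mathcal A$ consists of the orbits $(\rho_t)_{t\in\mathbb Z}$ of such densities. Its *nearly synchronous part* $\mathcal A_r$ consists of the orbits whose supports always have diameter at most $r$.

The operator $\mathcal P$ is a bounded linear map $L^1\to W^{1,1}$ followed by a translation by $Kh$. It is therefore $C^1$ on $L^1$, with compact derivative

$$A_\rho\eta=L_\rho\eta-K\langle f,\eta\rangle(\mathcal P\rho)' , \tag{2.2}$$

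where $L_\rho$ is the Markov operator of (2.1). We use perturbations of the population itself, that is, the space $E_\rho$ of $\eta\in L^1$ that have zero integral and vanish where $\rho$ does. Both terms of (2.2) map $E_\rho$ into $E_{\mathcal P\rho}$. Iterating (2.2) and integrating by parts gives, for a polynomial $\varphi$,

$$\langle\varphi,\eta_t\rangle=\int \mathbb E[\varphi(x_t)\mid x_0=x]\,\eta_0(x)\,dx+K\sum_{s=0}^{t-1}\langle f,\eta_s\rangle\;\mathbb E\Big[\varphi'(x_t)\prod_{s<j<t}\varepsilon f'(x_j)\Big]. \tag{2.3}$$

For each ergodic measure on $\mathcal A$, the multiplicative ergodic theorem for compact cocycles [10] gives exponents $\lambda_1\ge\lambda_2\ge\dots\ge-\infty$. The finite ones are carried by finite-dimensional equivariant subspaces. By recurrence, they do not depend on the measurable family of norms used on these subspaces. Thus any uniform bound on the growth rate of $n$-volumes bounds $\Sigma_n=\lambda_1+\dots+\lambda_n$.

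The Lyapunov (Kaplan–Yorke) dimension is $D_L=\sup\{s:\Sigma_s\ge0\}$, with $\Sigma_s$ interpolated linearly from $\Sigma_0=0$. We write $N_\gamma$ for the number of exponents larger than $\gamma$.

### 2.2 Interplay of coupling and noise

Put $\Theta=\max(2,ab^2V/\sigma)$. The following result holds for any $\sigma>0$ and any $b$.

**Theorem 1.** *Every ergodic measure on $\mathcal A$ satisfies*

$$\Sigma_n\le\log(n\Theta)+(n-1)\log\min(1,\varepsilon\Theta),\qquad D_L\le C\,\Theta\log\Theta, \tag{2.4}$$

*where $C$ is an absolute constant. In particular:*

*(a) if $2\varepsilon\Theta^2<1$, then $\lambda_2<0$ and $D_L\le1+\log\Theta/|\log(2\varepsilon\Theta)|$;*

*(b) for fixed $\gamma>0$, $N_\gamma\le(1+o(1))\gamma^{-1}\log(1/\sigma)$ as $\sigma\to0$, uniformly in $K$ and in the measure.*

*Proof.* Normalize volumes so that the unit ball of each subspace has volume one. We claim that an operator of norm at most $\Theta$, whose norm is at most $\theta\le\Theta$ on a subspace of codimension $k\le n$, expands $n$-volumes by at most $(n\Theta)^k\theta^{n-k}$.

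We may assume it is injective on the $n$-dimensional space considered. The expansion is then $|U|/|U'|$, where $U$ is the unit ball and $U'$ is the preimage of the unit ball. If $H$ is a hyperplane through the center of a symmetric convex body $U$, and $w$ is the width of $U$ normal to $H$, then

$$w|U\cap H|/n\le|U|\le w|U\cap H|.$$

Since $U\subset\Theta U'$, the ratio $|U|/|U'|$ is at most $n\Theta$ times the ratio of the sections. After $k$ sections we reach a subspace where $U\subset\theta U'$, which proves the claim.

Translating $g_\sigma$ by $d$ changes it by at most $V|d|/\sigma$ in $L^1$. For $\eta$ of zero integral, this gives $\|L_\rho\eta\|\le\min(1,\varepsilon\Theta)\|\eta\|$. The second term of (2.2) has norm at most $K\Theta$, so $\|A_\rho\|\le\Theta$. That term vanishes on a hyperplane, and the claim with $k=1$ gives the first inequality.

For the second, cut $I$ into $\lceil8\Theta\rceil$ equal intervals. If $\eta$ has zero integral on each and $\langle f,\eta\rangle=0$, the same estimate gives $\|A_\rho\eta\|\le\|\eta\|/2$. With $k=\lceil8\Theta\rceil+1$ we obtain $\Sigma_n\le k\log(n\Theta)-(n-k)\log2$, which is negative for $n\ge C\Theta\log\Theta$.

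Part (a) follows from $n=1,2$, and part (b) from $N_\gamma\gamma\le\log(N_\gamma\Theta)$. ∎

Part (a) proves that, at any noise amplitude, sufficiently strong coupling leaves at most one positive exponent and a dimension at most slightly above one.

## 3. Fine structure above the riddling threshold

A cycle of $f$ of period $k$ in the core $[1-a,1]$ has exponent $\chi=k^{-1}\log|(f^k)'|$. Its *transverse multiplier* is $\mu=\varepsilon^k(f^k)'$. Let $\chi_-$ and $\chi_+$ be the infimum and supremum of $\chi$ over these cycles, and put

$$K_\pm=1-e^{-\chi_\pm}.$$

Then $K_+$ is the riddling threshold [11, 12]. Below $K_-$ no synchronous cycle is transversally stable. The fixed point and the two-cycle show that $\chi_+>0$ and that $(K_-,K_+)$ contains

$$\Big(1-\frac1{2\sqrt{a-1}},\ 1-\frac1{\sqrt{1+4a}-1}\Big).$$

This interval is nonempty for $a<2$. It is about $(0.338,0.411)$ for the value $a=1.57$ used in [4]. Appendix A.1 shows that

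$$\chi_+=\lim_{m\to\infty} m^{-1}\log\bar d_m,\qquad \bar d_m=\max_I|(f^m)'|. \tag{3.1}$$

**Theorem 2.** *Let $K>K_+$ and $\tau=\chi_++\log\varepsilon<0$. For all sufficiently small $r>0$, with suprema taken over the ergodic measures on $\mathcal A_r$,*

$$\lim_{\sigma\to0}\ \sup\Sigma_n=S_n:=\chi_++(2+3+\dots+n)\,\tau\qquad(n\ge1),$$

$$\lim_{\sigma\to0}\ \sup D_L=D_\infty(K):=n_0+\frac{S_{n_0}}{(n_0+1)|\tau|},$$

*where $S_1=\chi_+$ and $n_0$ is the largest integer with $S_{n_0}\ge0$.*

*Proof.* **Width of the population.** Let $m$ be large enough that $\varepsilon^m\bar d_m\le1/4$, and let $X_t$ be the mean of $\rho_t$. Suppose the support of $\rho_0$ has diameter $d$. By induction, trajectories of (2.1) starting in its convex hull stay within $C_m(d+\sigma)$ of $f^t(X_0)$ for $t\le m$.

For small $d$ and $\sigma$, the random $m$-step map therefore has slope at most $1/2$ on this hull. The new diameter is at most $d/2+C_m\sigma$. Thus, for small $r$, all supports in $\mathcal A_r$ have diameter $O(\sigma)$.

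**Diagonal form.** We describe $\eta\in E_\rho$ by its rescaled order parameters

$$y_q(\eta)=\sigma^{-q/2}\int(x-X)^q\eta(x)\,dx,\qquad q\ge1 .$$

The map $y:E_\rho\to\ell^2$ is bounded and injective. Its range is dense, since an analytic function that is constant almost everywhere on $\{\rho>0\}$ is constant. If $\phi$ is holomorphic and bounded by $M$ on the unit disc, its Taylor coefficients have $\ell^2$ norm at most $M$. Hence

$$\big|\big\langle\phi\big((x-X)/\sqrt\sigma\big),\eta\big\rangle\big|\le M\|y(\eta)\|. \tag{3.2}$$

Put $d_t=(f^t)'(X_0)$ and $y=y(\eta_0)$. We have $X_{t+1}=h_t=f(X_t)+O(\sigma^2)$. For complex $x_0=X_0+\sqrt\sigma z$ with $|z|\le1$, every realization of (2.1) therefore satisfies

$$(x_t-X_t)/\sqrt\sigma=\varepsilon^td_t\,z+O(\sqrt\sigma),\qquad t\le m. \tag{3.3}$$

Apply (2.3) to $\varphi=f$, using (3.2) and (3.3). Since $\varepsilon^t+K\sum_{s<t}\varepsilon^{t-s-1}=1$, induction on $t$ gives

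$$\langle f,\eta_t\rangle=\sqrt\sigma\,d_{t+1}y_1+O(\sigma\|y\|).$$

As $\langle x,\eta_m\rangle=\langle f,\eta_{m-1}\rangle$, we get $y_1(\eta_m)=d_my_1+O(\sqrt\sigma\|y\|)$.

Next apply (2.3) to $\varphi=((x-X_m)/\sqrt\sigma)^q$ with $q\ge2$. The first term is $(\varepsilon^md_m)^qy_q+O(q2^{-q}\sqrt\sigma\|y\|)$. The second is $O(q(C\sqrt\sigma)^{q-1}\|y\|)$. These errors are square summable in $q$. So the $m$-step derivative extends to a compact operator on $\ell^2$ of the form

$$\operatorname{diag}\big(d_m,(\varepsilon^md_m)^2,(\varepsilon^md_m)^3,\dots\big)+O(\sqrt\sigma), \tag{3.4}$$

with an error that is uniform on $\mathcal A_r$ in operator norm.

**Upper bound.** The product of the $n$ largest singular values of (3.4) is at most $\bar d_m(\varepsilon^m\bar d_m)^{2+\dots+n}+O(\sqrt\sigma)$. Letting $\sigma\to0$ and then $m\to\infty$, we obtain $\limsup\sup\Sigma_n\le S_n$ from (3.1).

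**Lower bound.** Take a cycle of $f$ with exponent $\chi>0$ close to $\chi_+$. It is transversally stable. For a periodic drive $h$ close to that of the cycle, (2.1) is therefore a contraction near the cycle and has a unique periodic law there. The averages of $f$ under this law are continuous in $h$. They equal $H_0(h)+O(\sigma)$, where $H_0$ is the noiseless value.

The zero of $H_0(h)-h$ given by the cycle is nondegenerate. Indeed, a kernel vector would give a periodic solution of $\delta x_{t+1}=f'(x_t)\delta x_t$, which is impossible for $\chi>0$. Brouwer's theorem then gives a self-consistent drive, and so a periodic orbit of $\mathcal P$ within $O(\sigma)$ of the cycle.

Take $m$ to be a multiple of the period. Because $y$ has dense range, its adjoint is injective and intertwines the adjoint operators. Each nonzero eigenvalue of (3.4) is thus an eigenvalue of the $m$-step derivative on $E_\rho$, with at least the same multiplicity. Hence

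$$\liminf\Sigma_n\ge\chi+(2+\dots+n)(\chi+\log\varepsilon)$$

for all $n$ along these orbits. Letting $\chi\to\chi_+$ proves the first limit. The second follows, because the interpolation of $S_n$ is concave with a single positive zero. ∎

Equation (3.4) explains the hierarchy of [4] at weak noise. The mean field carries the exponent $\chi$, and the $q$-th order parameter carries $q(\chi+\log\varepsilon)$. Moreover $D_\infty(K)\sim\sqrt{2\chi_+/|\tau|}$ as $K\downarrow K_+$, which gives the following.

**Corollary.** *For every $a\in(1,2)$, the supremum of $D_L$ over couplings and ergodic measures is finite for each small $\sigma$, and tends to infinity as $\sigma\to0$.*

## 4. Lyapunov spectrum below the riddling threshold

In this section we show that the order in Theorem 1(b) is attained at each fixed coupling in $(K_-,K_+)$. We assume one-band chaos in the following form.

**(H)** Every subinterval of the core is mapped onto the core by some iterate of $f$. All cycles are repelling, $\liminf t^{-1}\log|(f^t)'(1)|>0$, and $t^{-1}\log|f^t(0)|\to0$.

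The first condition holds for a set of $a$ of positive measure [13]. For almost every $a$ satisfying it, the others hold too: Avila and Moreira proved that almost every quadratic map without an attracting cycle is Collet–Eckmann, with polynomial recurrence of the critical orbit [14].

**Theorem 3.** *Assume (H), and let $K_-<K<K_+$ and $r>0$. There are $\gamma,c>0$ such that, for all small $\sigma$, the set $\mathcal A_r$ contains a periodic orbit with at least $c\log(1/\sigma)$ exponents larger than $\gamma$. Its period does not depend on $\sigma$. Consequently, both on $\mathcal A_r$ and on $\mathcal A$,*

$$c\log(1/\sigma)\le\sup N_\gamma\le(1+o(1))\,\gamma^{-1}\log(1/\sigma).$$

*The set of densities occurring in $\mathcal A$ has Hausdorff dimension at least $c\log(1/\sigma)$ in $L^1$.*

The construction sends a narrow population through the critical point twice per period. It consists of one main cluster and $p\asymp\log(1/\sigma)$ satellites on a long superstable cycle. Each cluster is stable under the drive. However, the satellites amplify a change of the drive by a factor exponential in $p$, and this forces many collective instabilities. The rescaling near the critical point is in the spirit of renormalization at a homoclinic tangency [15].

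### 4.1 Passages through the critical point

A *passage* is an orbit $x_1=f(\delta),x_2,\dots,x_T=0$ of $f$ in the core, with $\delta>0$ and $x_t\neq0$ for $t<T$. Its transverse gains and its nonlinearity are

$$M_t=\prod_{j=1}^{t-1}\varepsilon f'(x_j),\qquad \mathcal N=\delta^2\sum_{t=1}^{T-1}\frac{|M_t|}{|x_t|}.$$

The following lemma is proved in Appendix A.2.

**Lemma 4.** *Assume (H) and $K_-<K<K_+$. Given $A_0,A_1,\beta>0$, there are two passages, $i=0,1$, for which all of*

$$\delta_i,\qquad\varepsilon^{T_i},\qquad\mathcal N_i,\qquad|\delta_1/\delta_0-1|,\qquad\big|\delta_i|M^{(i)}_{T_i}|/A_i-1\big|$$

*are smaller than $\beta$.*

### 4.2 The reduced system

After rescaling, the two passages will act as $u\mapsto\bar u=c_0-u^2$ followed by $\bar u\mapsto c_1-\bar u^2$. The composition is

$$G^c(u)=c_1-(c_0-u^2)^2 .$$

Let $\omega\approx1.2252$ be the real root of $\omega^9=\omega^6+\omega^3+1$, and take $c^*=(\omega^2,\omega)$. Then $G^{c^*}$ has two positive fixed points:

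- a superstable one, $u_*=\omega$, with $\bar u_*=0$;
- a repelling one, $q=\omega^4-\omega\approx1.028$, with $\bar q=\omega^{-4}\approx0.444$ and multiplier $4q\bar q\approx1.825$.

Also $G^{c^*}(0)=-q$, and $G^{c^*}$ increases on $[0,q]$. Sign changes put the other two fixed points on the negative axis, so $G^{c^*}(u)<u$ on $[0,q)$.

Continue $u_*$ and $q$ to nearby $c$, and give them weights $1-w$ and $w$. Define $F=(F_0,F_1,F_2)$ by

$$F(c,w)=\big((1-w)u_*^2+wq^2,\ \ (1-w)\bar u_*^2+w\bar q^2,\ \ c_1-c_0^2+q\big).$$

At $(c^*,0)$ we have $\nabla F_1=(0,0,\bar q^2)$ and $\nabla_cF_0=(0,2\omega)$, while

$$\partial_{c_0}F_2=-2\omega^2+\frac{2\bar q}{4q\bar q-1}\approx-1.93 .$$

So $F$ is a local diffeomorphism there. Fix a small $w^*>0$ and a small closed ball $\mathcal B\subset\{w>0\}$ centered at $(c^*,w^*)$. Then $F$ maps $\mathcal B$ homeomorphically onto a neighborhood of $F(c^*,w^*)=(s_0^*,s_1^*,0)$, where $s_0^*,s_1^*\in(0,2)$. We take $\mathcal B$ so that $\bar u_*$ is small on it, as required in Section 4.4.

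### 4.3 Periodic states of the population

Apply Lemma 4 with $A_i=s_i^*/(\varepsilon a\sqrt{s_{1-i}^*})$ and a small $\beta$. Constants in $O(\beta)$ will depend only on $a$, $K$ and the choices of Section 4.2. The equations

$$\alpha_{1-i}=\varepsilon a\,\alpha_i^2M^{(i)}_{T_i},\qquad i=0,1,$$

have a unique solution in nonzero reals. It satisfies $s_i:=\delta_i^2/\alpha_i^2=s_i^*+O(\beta)$. We run the two passages alternately, with total period $T=T_0+T_1$.

**Coordinates.** In passage $i$, write the position as $\alpha_iu$ at time $0$. At times $1\le t\le T_i$, write it as $x_t+\ell_tz$, where $\ell_t=\varepsilon a\alpha_i^2M_t$. The final coordinate $z$ is then the coordinate $u$ of the next passage. Write the drive as $h_t=x_{t+1}+\ell_{t+1}Z_{t+1}$. Then (2.1) becomes exactly

$$z_{t+1}=\phi_t(z_t)+KZ_{t+1}+\sigma\xi_t/\ell_{t+1}, \tag{4.1}$$

with $z_0=u$ and

$$\phi_0(u)=s_i-u^2,\qquad \phi_t(z)=z+\beta_tz^2,\qquad\beta_t=\frac{\ell_t}{2x_t}\quad(1\le t<T_i).$$

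Lemma 4 gives $\sum_t|\beta_t|=O(\beta)$ and $\ell_t=O(\beta)$. Self-consistency, $h_t=\langle f\rangle$, becomes $\varepsilon Z_{t+1}=\langle\phi_t\rangle$.

**Trial drives.** Our unknowns are $(c,w)\in\mathcal B$ and trial second moments $m_t\in[0,64]$, for $1\le t<T_i$ in each passage. They define a drive by

$$Z_{T_i}=c_i-s_i,\qquad Z_t=\varepsilon Z_{t+1}-\beta_tm_t .$$

A periodic law of (4.1) is self-consistent if, in both passages,

$$\langle u^2\rangle=s_i-\varepsilon Z_1,\qquad\langle z_t^2\rangle=m_t . \tag{4.2}$$

Indeed, the first equation gives $\langle\phi_0\rangle=\varepsilon Z_1$ and hence $\langle z_1\rangle=Z_1$. Inductively, $\langle\phi_t\rangle=Z_t+\beta_tm_t=\varepsilon Z_{t+1}$ and $\langle z_{t+1}\rangle=Z_{t+1}$.

We have $Z_1=O(\beta)$ and $K\sum_tZ_t=c_i-s_i+O(\beta)$. So for $|u|\le2$ and no noise, all $|z_t|\le7$, and passage $i$ acts as

$$G_i(u)=\Gamma_i(s_i-u^2),\qquad\Gamma_i(z)=z+c_i-s_i+O(\beta),\qquad\Gamma_i'=1+O(\beta).$$

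The return map $G=G_1\circ G_0$ is even, and is $O(\beta)$-close to $G^c$ in $C^1$. It has a fixed point $u_*+O(\beta)$ with $|G'|\le1/4$, and a repelling fixed point $q_G=q+O(\beta)$. It increases on $[0,q_G]$ and lies below the diagonal on $[0,q_G)$.

Let $y_0=0$, and let $y_{j+1}\in(0,q_G)$ be the preimage of $y_j$. Uniformly in the unknowns, $y_j\to q_G$ geometrically. Also $G'(y_j)$ is bounded below for $j\ge1$, and exceeds $3/2$ for all but boundedly many $j$. On the closed set

$$\mathcal S=\{G(0)+y_{p-1}=0\},$$

the points $0,-y_{p-1},y_{p-2},\dots,y_1$ form a superstable cycle of period $p$.

**Noise.** From now on the passages are fixed, and $C$ may depend on them but not on $p$ or $\sigma$. Put

$$p=\lfloor C_1^{-1}\log(1/\sigma)\rfloor,$$

with $C_1$ much larger than all the constants $C$ below.

Over $pT$ steps, the first two derivatives of the driven map, with respect to position and noise, are at most $e^{Cp}$. On $\mathcal S$, consider the intervals of radius $e^{-C_1p/2}$ around the attracting fixed point and the $p$ points of the cycle. Every noise realization maps each of them into itself, with slope at most $1/2$.

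Iterating from the remote past gives a random orbit within $e^{Cp}\sigma$ of each of these $p+1$ noiseless orbits. It depends continuously on the unknowns. Give weight $1-w$ to the main one and $w/p$ to each of the others. Since $T$ steps permute the satellites, the resulting law is $T$-periodic. Its moments in passage $i$ satisfy

$$\langle u^2\rangle=F_i(c,w)+O(\beta)+o(1),\qquad\langle z_t^2\rangle\le64,$$

where $o(1)$ refers to $\sigma\to0$.

**Self-consistency.** On $\mathcal S$, define

$$e_i=F_i-s_i^*-\big(\langle u^2\rangle-s_i+\varepsilon Z_1\big)\quad(i=0,1),\qquad\tilde m_t=\langle z_t^2\rangle .$$

Extend these functions continuously to all values of the unknowns, keeping their bounds (Tietze's theorem). The function $e_2=F_2-G(0)-y_{p-1}$ is defined everywhere. All three $e_i$ are $O(\beta)+o(1)$. For small $\beta$ and $\sigma$, the map

$$(c,w,m)\mapsto\big(F^{-1}(s_0^*+e_0,\ s_1^*+e_1,\ e_2),\ \tilde m\big)$$

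therefore sends $\mathcal B\times[0,64]^{T-2}$ into itself, and has a fixed point.

At the fixed point, $F_2=e_2$ means that it lies in $\mathcal S$. There the extended functions take their true values, and the remaining equations are (4.2). We have obtained a $T$-periodic orbit of $\mathcal P$. Its supports have diameter $O(\beta)$, so it lies in $\mathcal A_r$ for small $\beta$.

### 4.4 Counting the unstable modes

We first linearize a noiseless system of $p+1$ clusters along the orbits just found. Label the main cluster $*$, and label $j$ the satellite that starts at $\pm y_j$. Let $\mathbf w$ be the vector of weights, and put $\Pi=\mathrm{Id}-\mathbf 1\mathbf w^{\mathsf T}$.

One linearized step is $\Xi D_t$, where $D_t=\operatorname{diag}(\phi_t')$ and $\Xi=\mathrm{Id}+(K/\varepsilon)\mathbf 1\mathbf w^{\mathsf T}$. Note that $\det\Xi=1/\varepsilon$ and $\Xi^{-n}=\Pi+\varepsilon^n\mathbf 1\mathbf w^{\mathsf T}$. The matrix for one period is

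$$J=S\,B_1E_1B_0E_0,\qquad B_i=\Xi D_{T_i-1}\Xi\cdots D_1\Xi .$$

Here $E_i$ is the diagonal matrix $D_0$ of passage $i$, with entries $E_i(j)=-2u_j$. The permutation $S$ relabels satellite $j$ as $j-1$ modulo $p$.

**Lemma 5.** *There are $\gamma,c>0$, independent of $p$, such that for large $p$ the matrix $J$ has at least $cp$ eigenvalues of modulus larger than $e^{2\gamma T}$.*

*Proof.* Since $E_0(0)=0$, one eigenvalue of $J$ vanishes. The product of the other $p$ is the trace of the adjugate of $J$. Adjugates multiply in reverse order, so

$$|\operatorname{tr}\operatorname{adj}J|=\Big|\det B_0\det B_1\prod_{j\ne0}E_0(j)\prod_{j\ne*}E_1(j)\Big|\cdot\big|(B_0^{-1}\hat EB_1^{-1})_{01}\big|. \tag{4.3}$$

The matrix $\hat E$ is diagonal, with entry $1$ at $*$ and $E_1(*)/E_1(j)$ at $j$.

To estimate the last factor, write matrices as $(d_j\delta_{jl}+k_{jl}w_l)$. Give them the norm $\inf(\max|d_j|+\max|k_{jl}|)$, the infimum being over such representations. This norm is submultiplicative, and it bounds each off-diagonal entry divided by $w_l$.

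We have $\|\Xi^{-n}\|\le2$ for all $n$, and $\sum_{t\ge1}\|D_t^{-1}-\mathrm{Id}\|=O(\beta)$. Expanding the product gives $B_i^{-1}=\Pi+O(\beta)$. The entries $E_1(j)$ of the satellites are bounded away from zero. So $\hat E$ differs from the coordinate projection onto $*$ by $O(|\bar u_*|+\beta)$. Since $\Pi_{0*}\Pi_{*1}=(1-w)w/p$,

$$(B_0^{-1}\hat EB_1^{-1})_{01}=\frac wp\big(1-w+O(|\bar u_*|+\beta)\big).$$

This is at least $w/(2p)$ if $\mathcal B$ and $\beta$ were chosen small enough.

Next, $\det B_i$ is $\varepsilon^{-T_i}$ times the product of $\Gamma_i'$ over the clusters. By the chain rule, the first factor in (4.3) is at least a constant times $\prod_{j=1}^{p-1}G'(y_j)$. Hence

$$|\operatorname{tr}\operatorname{adj}J|\ge c'p^{-1}(3/2)^p .$$

In the original coordinates each step has maximum norm at most $4$, so all eigenvalues have modulus at most $4^T$. Define $\gamma$ by $e^{2\gamma T}=5/4$. If $N$ eigenvalues exceed $5/4$ in modulus, then $4^{TN}(5/4)^p\ge c'p^{-1}(3/2)^p$, which gives $N\ge cp$. ∎

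We now transfer this count to $\mathcal P$. The derivatives $A_{\rho_t}$ define a cyclic operator on $\bigoplus_{t\bmod T}E_{\rho_t}$, whose nonzero eigenvalues are the $T$-th roots of the Floquet multipliers. By (2.2), it is a rank-$T$ perturbation of a contraction.

The Weinstein–Aronszajn formula [16] says that its eigenvalues outside the unit disc are, with multiplicity, the reciprocals of the zeros in $|\zeta|<1$ of the perturbation determinant. By (2.3), this determinant is

$$\Delta(\zeta)=\det\Big(\mathrm{Id}-K\Big[\sum_{s<t,\ s\equiv s'}\zeta^{t-s}R(t,s)\Big]_{t,s'\bmod T}\Big),\qquad R(t,s)=\mathbb E\Big[f'(x_t)\prod_{s<j<t}\varepsilon f'(x_j)\Big].$$

Let $\Delta_0$ be the same expression with the random orbits replaced by the noiseless ones. It is the perturbation determinant of the cluster system, that is, the ratio of the coupled and uncoupled characteristic determinants. The uncoupled satellite cycle has multiplier zero. Therefore

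$$\Delta_0(\zeta)=\frac{\det(\mathrm{Id}-\zeta^TJ)}{1-\mu_*\zeta^T},$$

where $|\mu_*|\le1/4$ is the multiplier of the main cluster.

Cut the product in $R(t,s)$ into blocks of $pT$ steps. With or without noise, each complete block has modulus at most $1$ and the remainder is at most $e^{Cp}$. Noise changes each of them by at most $e^{Cp}\sigma$. The two kernels are thus bounded by $e^{Cp}$ and differ by at most $(t-s)e^{Cp}\sigma$. It follows that

$$|\Delta-\Delta_0|\le e^{Cp}\sigma\qquad\text{for }|\zeta|\le e^{-\gamma}.$$

For any eigenvalue $\nu$ of $J$, the average of $\log\big|1-\varrho^T|\nu|\big|$ over $\varrho\in[e^{-2\gamma},e^{-\gamma}]$ is bounded below independently of $\nu$. Summing over the $p+1$ eigenvalues, we find such a $\varrho$ with $|\Delta_0|\ge e^{-Cp}$ on $|\zeta|=\varrho$.

As $C_1$ is large, Rouché's theorem applies on this circle. By Lemma 5, $\Delta$ has at least $cpT$ zeros inside it. The periodic orbit therefore has at least $cp$ exponents larger than $\gamma$.

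### 4.5 Dimension of the macroscopic attractor

The map $\mathcal P^T$ is $C^1$ with compact derivative. The periodic orbit $\rho^*_t$ thus has a local strong unstable manifold of dimension at least $cp$ among the $L^1$ functions of unit integral. Each of its points has a backward orbit with $\|\rho_t-\rho_t^*\|\to0$ as $t\to-\infty$.

Markov operators do not increase the norm of the negative part of a function. That norm tends to zero in the past, so it vanishes at all times. The manifold therefore consists of probability densities occurring in $\mathcal A$, which gives the bound on the Hausdorff dimension. The upper bound on $N_\gamma$ is Theorem 1(b). This completes the proof of Theorem 3. ∎

## 5. Discussion

The riddling threshold separates two behaviors of nearly synchronous populations. Above it, the maximal Lyapunov dimension converges to $D_\infty(K)$. Below it, under (H) and down to $K_-$, the dimension diverges at each fixed coupling, and the maximal number of exponents above $\gamma$ has exact order $\log(1/\sigma)$. In this range, no fixed number of order parameters can reproduce the unstable spectrum of all nearly synchronous states as the noise vanishes.

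The upper bounds hold for every invariant measure, including those sampled by typical trajectories. The lower bounds come from unstable periodic orbits. They describe the attractor as a whole, and do not show that a typical trajectory has that many positive exponents.

Our logarithmic law concerns $N_\gamma$. For the Lyapunov dimension measured in [2], we obtain a logarithmic lower bound on its supremum, but only the upper bound (2.4). We do not treat $K=K_+$. Finally, Theorems 1 and 2 and the Corollary apply to $a=1.57$, but we do not know whether this particular value satisfies (H).

## Appendix A. Orbits of the individual map

### A.1 Proof of (3.1)

This is a closing argument of Katok's type [17]. Let $\bar\chi\ge\chi_+>0$ be the limit in (3.1), which exists by submultiplicativity. Fix $0<\theta<\bar\chi/4$. Then $\bar d_k\le Ce^{(\bar\chi+\theta)k}$, and for each $n$ some orbit has $|(f^n)'(x_0)|\ge e^{\bar\chi n}$.

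By Pliss's lemma, a fixed positive fraction of the times $j\le n$ satisfy $|(f^k)'(x_{j-k})|\ge e^{(\bar\chi-\theta)k}$ for all $k\le j$. Comparing with the upper bound gives $|x_{j-k}|\ge C^{-1}e^{-2\theta k}$.

Since $\sum_ke^{-(\bar\chi-3\theta)k}<\infty$, a ball of fixed small radius $r_1$ around $x_j$ pulls back diffeomorphically along the orbit, with distortion at most $2$. For large $n$, two such times are far apart and have positions within $r_1/2$ of each other. The pull-back between them has a fixed point, whose exponent is at least $\bar\chi-2\theta$. This cycle lies in the core, because every point near $I$ enters the core. Hence $\chi_+=\bar\chi$. ∎

### A.2 Proof of Lemma 4

Call an orbit segment *noncritical* if it avoids $0$ before its last point.

**Connections.** Every interior point $y$ of the core has noncritical preimages in every subinterval. Indeed, by (H), some $f^j-y$ changes sign on that subinterval. The orbit of a point where it changes sign is noncritical, since a visit to $0$ would create a local extremum. All periodic points are interior, because $0$ is not periodic.

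As $K_-<K<K_+$, there are periodic points $P$ and $Q$ with $|\mu_Q|<1<|\mu_P|$. Fix $P$.

**Choice of $Q$.** We claim that $Q$ can be chosen so that $\log|\mu_P|$ and $\log|\mu_Q|$ generate an arbitrarily dense subgroup of $\mathbb R$. Otherwise, $\log|\mu|$ lies in one fixed lattice for all transversally stable cycles. We exclude this with cycles accumulating on a homoclinic orbit, a device used by Ji and Xie [18].

Let $Q$ have period $k$ and multiplier $\Lambda=(f^k)'(Q)$. Its Poincaré function $\Phi$ is entire, with $\Phi(0)=Q$, $\Phi'(0)=1$ and $\Phi(\Lambda z)=f^k(\Phi(z))$. Take a noncritical orbit of length $N$ from a point $\Phi(z_0)\ne Q$, with $z_0$ small, back to $Q$. Near $z_0$, put $H=\Phi^{-1}\circ f^N\circ\Phi$. Since $P$ has a larger exponent than $Q$, we can make this orbit stay near the cycle of $P$ so long that $|H'(z_0)|^k>|\Lambda|^N$.

For large $n$, the equation $H(z_n)=\Lambda^{-n}z_n$ has distinct solutions $z_n\to z_0$. The points $\Phi(z_n)$ are periodic, with transverse multipliers $\mu_Q^n\varepsilon^NH'(z_n)$ over $N+kn$ steps. They are therefore transversally stable. The lattice condition makes $H'(z_n)$ eventually constant, so $H$ is affine.

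Then $f^N\circ\Phi=\Phi\circ H$ on $\mathbb C$, and hence $\Phi\circ H^k(z)=\Phi(\Lambda^Nz)$. Thus $\Phi$ is invariant under an affine map whose slope has modulus different from one. This makes $\Phi$ constant, a contradiction.

Fix $Q$ so that the subgroup is $\beta/10$-dense. Also fix noncritical orbits from a point near $Q$ to $P$, and from a point near $P$ to $0$.

**Leaving the critical point.** For every $\beta'>0$, we find $0<\delta<\beta'$ and a noncritical orbit $x_1=f(\delta),\dots,x_{t_0}=Q$ with

$$\delta^2\sum_{t\le t_0}|M_t|/|x_t|<\beta'. \tag{A.1}$$

We first follow the critical orbit, as in the binding argument of [13]. Put

$$v_t=f^t(1),\qquad\Lambda_t=|(f^t)'(1)|,\qquad r_n^{-1}=10\sum_{t=0}^n\Lambda_t/|v_t| .$$

For $v\in W=[1-r_n,1-r_n/2]$ and $t\le n$, induction gives $|f^t(v)-v_t|\le2\Lambda_tr_n$ and $\Lambda_t/2\le|(f^t)'(v)|\le2\Lambda_t$. Let $f(\delta)=v$, so that $\delta^2\le r_n$. The first $n+1$ terms of (A.1) then contribute at most

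$$\frac{\sum_{t\le n}\varepsilon^t\Lambda_t/|v_t|}{\sum_{t\le n}\Lambda_t/|v_t|}.$$

This tends to zero, since the denominator diverges and $\varepsilon^t\to0$.

Let $n\to\infty$ along times with $\Lambda_n=\max_{t\le n}\Lambda_t$. By (H),

$$|f^n(W)|\ge\frac{r_n\Lambda_n}4\ge\frac{\min_{t\le n}|v_t|}{40(n+1)}=e^{-o(n)} .$$

A topologically exact Collet–Eckmann map has exponential shrinking of components [19, Corollary A]. That is, there is $\kappa>1$ such that each component of the $j$-th preimage of a sufficiently short interval has length at most $\kappa^{-j}$. Together with exactness, this shows that $f^n(W)$ covers the core after $l=o(n)$ further steps.

Fix a noncritical preimage of $Q$ close to $Q$ and different from it. Pull it back $0,1,\dots,l$ times along the cycle of $Q$. The resulting $l+1$ points are $e^{-O(l)}$-separated. So one of them, $z$, is at distance at least $e^{-O(l)}$ from each of $f(0),\dots,f^l(0)$.

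Choose $v\in W$ with $f^{n+l}(v)=z$. Since $|f'|<4$, the points $f^{n+j}(v)$ with $0\le j<l$ stay at distance at least $e^{-O(l)}$ from $0$. The orbit then reaches $Q$ in $O(l)$ more steps, staying away from $0$. The remaining terms of (A.1) total at most

$$r_n\Lambda_n\,\varepsilon^ne^{O(l)}\le\varepsilon^ne^{o(n)}\to0 .$$

This proves (A.1).

**Assembling a passage.** Starting from $0$, pull back successively:

1. along the connection from near $P$ to $0$;
2. $n_2$ times around the cycle of $P$;
3. along the connection from near $Q$ to $P$;
4. $n_1$ times around the cycle of $Q$;
5. along the orbit in (A.1).

For large $n_1$ and $n_2$ this gives a passage. As $n_1,n_2\to\infty$, its initial point tends to $\delta$, its length tends to infinity, and

$$M_T=(c+o(1))\,\mu_Q^{n_1}\mu_P^{n_2},\qquad c\ne0 .$$

The numbers $\log|\mu_Q|$ and $\log|\mu_P|$ have opposite signs and generate a $\beta/10$-dense subgroup. So there are arbitrarily large $n_1,n_2$ for which $\delta|M_T|$ is within relative error $\beta$ of $A_i$.

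The gains $|M_t|$ decrease geometrically near $Q$ and increase geometrically near $P$. Hence

$$\mathcal N\le2\beta'+C\delta^2\big(|M_{t_0}|+|M_T|\big)\le C'\beta',$$

where $C'$ depends only on $P$, $Q$, the two connections and $A_i$. Take $\beta'$ small enough, and use the same orbit (A.1) for both passages. All the conditions of Lemma 4 then hold. ∎
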